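\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{problem*}{Problem}
\newtheorem*{questionD}{Question D}

\newcommand{\U}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\dm}{\mathbin{\dot{-}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gp}{Gp}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Wal}{Wal}
\DeclareMathOperator{\GL}{GL}

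\begin{document}

\title{Central Sequence Algebras That Are Not Ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a group II$_1$ factor whose central sequence algebra is a II$_1$ factor that is not countably saturated, and hence is not isomorphic to any ultraproduct. The failure of saturation persists after tensoring with an arbitrary separable II$_1$ factor. We then show that the first-order theory of this central sequence algebra computes second-order arithmetic. In particular, unlike the theory of the factor itself, it can be changed by forcing.
\end{abstract}
\maketitle

\section{Introduction}

Central sequences gave the first proof that there is more than one separable II$_1$ factor \cite{MvN}. Since the work of McDuff \cite{McD} and Connes \cite{Con}, they have been studied through the \textbf{central sequence algebra}
\[
\cC(M)=M'\cap M^\U
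\]
of a separable II$_1$ factor $M$. (In this paper, ultraproducts are taken over nonprincipal ultrafilters on $\N$, and $\U$ is an arbitrary such ultrafilter.) This algebra behaves very much like an ultraproduct. Under the continuum hypothesis (CH) it does not depend on $\U$ \cite{GeH}. When it is a II$_1$ factor, it is nonseparable and embeds in no group von Neumann algebra \cite{Ma}.

Model theory explains the resemblance. Ultraproducts are \emph{countably saturated}: a countable system of first-order conditions has a solution as soon as its finite subsystems have approximate solutions. Conversely, under CH, every countably saturated tracial von Neumann algebra of cardinality at most the continuum is an ultrapower of a separable one. Central sequence algebras are always saturated for quantifier-free conditions (compare \cite{FH}). For the hyperfinite II$_1$ factor $\R$, Farah, Hart, R{\o}rdam and Tikuisis \cite{FHRT} proved much more: $\cC(\R)$ is fully countably saturated, and under CH it is isomorphic to $\R^\U$. This leaves the general case.

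\begin{problem*}
Is the central sequence algebra of every separable II$_1$ factor countably saturated? Equivalently under CH, is it always isomorphic to an ultraproduct?
\end{problem*}

For C$^*$-algebras, relative commutants need not be countably saturated; see \cite{FHRT} and \cite[Proposition 6.3]{FV}. For II$_1$ factors, the closest result we know is that of Ioana and Spaas \cite{IS}, who showed that $\cC(M)$ need not have the form $\bigcap_kM_k^\U$ for a decreasing sequence of subalgebras $M_k\subseteq M$. Their theorem concerns the position of $\cC(M)$ inside $M^\U$. The problem above concerns its isomorphism class, and to our knowledge it has remained open. Our first result answers it negatively.

\begin{main}\label{A}
There is a countable, residually finite, ICC group $\Gamma$ such that $M=L(\Gamma)$ has the following properties.
\begin{enumerate}
\item $\cC(M)$ is a II$_1$ factor.
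\item There are unitaries $s,t\in\cC(M)$ such that the center of $\{s,t\}'\cap\cC(M)$ is diffuse and separable.
\item $\cC(M)$ is not countably saturated. Hence it is not isomorphic to any ultraproduct of tracial von Neumann algebras.
\end{enumerate}
\end{main}

The group is an explicit graph product. Item (2) is the main point: two central sequences single out a separable infinite-dimensional algebra. A uniform spectral gap makes that algebra definable, which is incompatible with saturation. The obstruction cannot be removed by tensoring.

\begin{main}\label{B}
With $M$ as in Theorem \ref{A}, the algebra $\cC(M\otimes N)$ is not countably saturated for any separable II$_1$ factor $N$.
\end{main}

The theory of a separable II$_1$ factor, and so that of its ultrapower, is computed on a countable dense set and is unaffected by forcing. We show that central sequence algebras differ from ultrapowers in this respect too.

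\begin{main}\label{C}
Let $M$ be as in Theorem \ref{A}. There is an effective map $\sigma\mapsto\sigma^*$ from sentences of second-order arithmetic to sentences in the language of tracial von Neumann algebras such that
\[
\sigma\text{ is true}\iff(\sigma^*)^{\cC(M)}=0.
\]
Consequently, if ZFC is consistent, there is a sentence whose vanishing in $\cC(M)$ is independent of ZFC $+$ CH.
\end{main}

We use spectral gap to compute central sequences as in \cite{Pop,BCI}, and to make relative commutants definable as in \cite{Gol}. As in \cite{GJKP}, it matters that both the constant and the number of elements witnessing the gap are bounded uniformly. Definable groups, which drive the proof of Theorem \ref{C}, were recently used by Ando and Goldbring \cite{AG} to study matrix ultraproducts. None of our proofs assume CH.

Under CH, saturation is what makes elementarily equivalent ultrapowers isomorphic. Theorem \ref{A} therefore raises the following question, which we leave open.

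\begin{questionD}
Assume CH. If two separable II$_1$ factors have elementarily equivalent central sequence algebras, must these algebras be isomorphic?
\end{questionD}

\subsection*{Organization of the paper}
Section 2 collects what we need about saturation and graph products. In Section 3 we construct $\Gamma$ and prove Theorems \ref{A} and \ref{B}. Section 4 contains the proof of Theorem \ref{C}. Section 5 compares our example with a class of factors for which saturation does hold.

\section{Preliminaries}

\subsection{Saturation}

We use the continuous logic of tracial von Neumann algebras from \cite{FHS}, and write $a\dm b=\max(a-b,0)$. Distances and separability refer to $\|\cdot\|_2$. Since the unitary group is a definable set, we allow quantifiers over unitaries in formulas.

A tracial von Neumann algebra is \textbf{countably saturated} if the following holds for every countable set of conditions $\varphi_i=0$, with parameters from the algebra and countably many variables in the unit ball: if each finite subset can be satisfied to arbitrary accuracy, then the whole set has an exact solution. Ultraproducts of metric structures in a countable language have this property \cite[Section 7]{BBHU}.

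\begin{fact}\label{qf}
If $N$ is a separable II$_1$ factor, then $\cC(N)$ has the above property for quantifier-free conditions.
\end{fact}

Indeed, one solves the conditions in $N^\U$, together with the conditions saying that each variable commutes with a countable dense subset of $N$.

We use two standard facts about commutants. First, if $\mathcal G$ is a group of unitaries in a tracial von Neumann algebra $N$, then $E_{\mathcal G'\cap N}(z)$ lies in the closed convex hull of $\{wzw^*:w\in\mathcal G\}$. Second, and as a consequence, inclusions $A_n\subseteq N_n$ satisfy
\begin{equation}\label{comm}
\Big(\prod_\U A_n\Big)'\cap\prod_\U N_n=\prod_\U(A_n'\cap N_n).
\end{equation}

\begin{lem}\label{diag}
Let $P_k=\prod_{n\to\U}P_{k,n}$ be a decreasing sequence of subalgebras of $N^\U$, where $P_{k,n}\subseteq N$. Suppose that $z\in N^\U$ and that $\|z-E_{P_k'\cap N^\U}(z)\|_2\geq r$ for all $k$. Then there is a unitary $w\in\bigcap_kP_k$ with $\|[w,z]\|_2\geq r$.
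\end{lem}

\begin{proof}
By the first fact above, each $P_k$ contains a unitary $w_k$ with $\|[w_k,z]\|_2>r-1/k$. The expansion of $N^\U$ by all the maps $E_{P_k}$ is an ultraproduct, so it is countably saturated. Apply this to the conditions that $w$ is unitary, that $\|[w,z]\|_2\geq r$, and that $E_{P_k}(w)=w$ for all $k$.
\end{proof}

\subsection{Graph products and spectral gap}

It is convenient to let edges record \emph{non}commutation. Let $\Lambda$ be a countable simple graph with a group $G_v$ at each vertex. Let $\Gamma$ be the quotient of the free product of the $G_v$ in which $G_v$ and $G_w$ commute whenever $v$ and $w$ are distinct and not adjacent. This is Green's graph product \cite{Gre} over the complementary graph.

For a set $S$ of vertices, let $\Gamma_S$ be the subgroup generated by the $G_v$ with $v\in S$. Killing the other vertex groups defines a retraction $r_S:\Gamma\to\Gamma_S$, and $r_Sr_T=r_{S\cap T}$. Hence $\Gamma_S\cap\Gamma_T=\Gamma_{S\cap T}$. The same holds for infinite intersections, since every element of $\Gamma$ lies in some $\Gamma_T$ with $T$ finite. Write $E_S$ for the orthogonal projection of $\ell^2(\Gamma)$ onto $\ell^2(\Gamma_S)$. It extends the conditional expectation onto $L(\Gamma_S)$, and $E_SE_T=E_{S\cap T}$. Finally, let $v^\perp$ be the set of vertices that are distinct from $v$ and not adjacent to it.

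\begin{lem}\label{gap}
If $G_v$ is free on two generators $g,h$, then every $\xi\in\ell^2(\Gamma)$ satisfies
\[
\|\xi-E_{v^\perp}(\xi)\|_2^2\leq2\big(\|[u_g,\xi]\|_2^2+\|[u_h,\xi]\|_2^2\big).
\]
\end{lem}

\begin{proof}
The presentation of $\Gamma$ gives
\[
\Gamma=(G_v\times\Gamma_{v^\perp})*_{\Gamma_{v^\perp}}\Gamma_{\Lambda\setminus\{v\}}.
\]
The retraction onto $G_v$ kills all conjugates of $\Gamma_{v^\perp}$. Thus a nontrivial element of $G_v$ fixes no edge of the Bass--Serre tree. It therefore fixes exactly one vertex, and its centralizer lies in $G_v\times\Gamma_{v^\perp}$. It follows that the conjugation action of $G_v$ on $\Gamma\setminus\Gamma_{v^\perp}$ has cyclic stabilizers, so the associated representation $\pi$ is weakly contained in the regular one. By Kesten's theorem \cite{Kes},
\[
\|\pi(g)+\pi(g)^*+\pi(h)+\pi(h)^*\|\leq2\sqrt3.
\]
Put $\eta=\xi-E_{v^\perp}(\xi)$. The sum of the two squared commutator norms is the same for $\xi$ and $\eta$, and is at least $(4-2\sqrt3)\|\eta\|_2^2\geq\frac12\|\eta\|_2^2$.
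\end{proof}

\begin{lem}\label{center}
Suppose that each vertex group is free of rank two or has order two, and that no two vertices of order two are adjacent. Given $S\subseteq\Lambda$, let $S^\circ$ be the set of vertices of order two in $S$ that have no neighbor in $S$. Then the center of $L(\Gamma_S)$ is $L(\Gamma_{S^\circ})$.
\end{lem}

\begin{proof}
Clearly $\Gamma_{S^\circ}$ is central in $\Gamma_S$. By Lemma \ref{gap}, a central element of $L(\Gamma_S)$ is supported in $\Gamma_{v^\perp}$ for every free vertex $v\in S$. The intersection of $S$ with all these sets $v^\perp$ is $S^\circ$.
\end{proof}

\section{A separable center}

\subsection{The construction}

Let $\Lambda$ have vertices $x_n$, $y_j$, $a_{n,j}$, $b_{n,j}$, $c_{n,j}$ for $n,j\geq1$, and let its edges be those of the paths
\[
x_n\;\text{---}\;a_{n,j}\;\text{---}\;b_{n,j}\;\text{---}\;c_{n,j}\;\text{---}\;y_j.
\]
Put a group of order two at each $b_{n,j}$, and denote its generator by $b_{n,j}$ as well. Put a free group of rank two at every other vertex. From now on, $\Gamma$ is the resulting group, $M=L(\Gamma)$, and $\cC=\cC(M)$.

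By Lemma \ref{center}, $M$ is a II$_1$ factor, so $\Gamma$ is ICC. Graph products of finitely many residually finite groups are residually finite \cite{Gre}. The retractions $r_S$ then show that $\Gamma$ is residually finite.

For $k\geq1$, set
\[
S_k=\{x_n,a_{n,j}:n>k\}\cup\{y_j,c_{n,j}:j>k\}\cup\{b_{n,j}:\max(n,j)>k\}.
\]

\begin{prop}\label{tail}
We have $\cC=\bigcap_kL(\Gamma_{S_k})^\U$, and this algebra is a II$_1$ factor.
\end{prop}

\begin{proof}
Let $\Lambda_k$ be the finite set of vertices all of whose indices are at most $k$. Then $S_k=\bigcap_{v\in\Lambda_k}v^\perp$. So an element of $\bigcap_kL(\Gamma_{S_k})^\U$ commutes with every vertex group, and hence with $M$.

The set $\bigcap_{v\in\Lambda_k}v^\perp$ is unchanged if $v$ ranges only over the free vertices of $\Lambda_k$. For each such $v$, Lemma \ref{gap} shows that $\cC$ is fixed pointwise by the ultrapower of $E_{v^\perp}$. The product of these maps is the ultrapower of $E_{S_k}$, which gives the reverse inclusion.

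Every $b_{n,j}\in S_k$ has a neighbor in $S_k$. Hence $L(\Gamma_{S_k})$ is a factor by Lemma \ref{center}, and so is its ultrapower. For $z\in\cC$, Lemma \ref{diag} now provides a unitary $w\in\cC$ with $\|[w,z]\|_2\geq\|z-\tau(z)\|_2$. Thus $\cC$ is a factor. It contains $\prod_\U L(G_{x_n})$, so it is of type II$_1$.
\end{proof}

\begin{defn}
A \textbf{Rademacher sequence} is an infinite sequence of commuting self-adjoint unitaries such that the product over any nonempty finite set of indices has trace zero.
\end{defn}

Let $g_n,h_n$ be free generators of $G_{x_n}$. Define elements of $\cC$ by
\[
s=(u_{g_n})_n,\qquad t=(u_{h_n})_n,\qquad\beta_j=(u_{b_{n,j}})_n\quad(j\geq1).
\]
The $\beta_j$ form a Rademacher sequence, so the von Neumann algebra $B$ that they generate is diffuse and separable. Let $B_k$ be the algebra generated by $\beta_1,\dots,\beta_k$, and let $P=\{s,t\}'\cap\cC$.

We will show that $B$ is the center of $P$. The reason is that only the vertices $a_{n,j}$ and $c_{n,j}$ fail to commute with $b_{n,j}$. Commuting with $s$ and $t$ rules out the first of them. Commuting with $M$ rules out the second, but only when $j$ stays bounded.

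Consider the formulas
\[
\kappa(z)=2\big(\|[s,z]\|_2+\|[t,z]\|_2\big),\qquad
\delta(z)=\kappa(z)+\sup_{w\text{ unitary}}\big(\|[w,z]\|_2\dm2\kappa(w)\big).
\]

\begin{prop}\label{sep}
The center of $P$ is $B$. Moreover, evaluated in $\cC$, the formula $\delta$ vanishes on the unit ball of $B$, and $\|z-E_B(z)\|_2\leq\delta(z)$ for every contraction $z\in\cC$.
\end{prop}

\begin{proof}
The constant in Lemma \ref{gap} does not depend on the vertex. Therefore $E=\prod_\U E_{x_n^\perp}$ is the conditional expectation onto $\{s,t\}'\cap M^\U$, and $\|z-E(z)\|_2\leq\kappa(z)$. If $z\in\cC$, then $E(z)$ is a limit of convex combinations of conjugates of $z$ by words in $s$ and $t$, so $E(z)\in P$. Thus
\begin{equation}\label{kappa}
\|z-E_P(z)\|_2\leq\kappa(z)\qquad(z\in\cC).
\end{equation}

Put $T_{k,n}=S_k\cap x_n^\perp$ and $P_k=\prod_{n\to\U}L(\Gamma_{T_{k,n}})$. By Proposition \ref{tail} and the description of $E$, we have $P=\bigcap_kP_k$. For $n>k$, the set $T_{k,n}$ is obtained from $S_k$ by deleting $x_n$ and all the $a_{n,j}$. Hence
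\[
T_{k,n}^\circ=\{b_{n,1},\dots,b_{n,k}\}.
\]
By Lemma \ref{center} and \eqref{comm}, the center of $P_k$ is $B_k$. Each $\beta_j$ lies in $P$ and is central in $P_j$, so $B$ is contained in the center of $P$.

If $z\in P$, then $E_{P_k'\cap M^\U}(z)\in B_k\subseteq B$ for all $k$. Lemma \ref{diag} gives a unitary $w\in P$ such that
\begin{equation}\label{dix}
\|[w,z]\|_2\geq\|z-E_B(z)\|_2.
\end{equation}
So the center of $P$ is exactly $B$.

If $z\in B$ is a contraction, then $\kappa(z)=0$. Also, for any unitary $w\in\cC$, \eqref{kappa} gives
\[
\|[w,z]\|_2=\|[w-E_P(w),z]\|_2\leq2\kappa(w).
\]
Hence $\delta(z)=0$. Finally, let $z\in\cC$ be any contraction, and choose $w\in P$ as in \eqref{dix} for $E_P(z)$. Then $\kappa(w)=0$ and $[w,E_P(z)]=E_P([w,z])$, so
\[
\|z-E_B(z)\|_2\leq\|z-E_P(z)\|_2+\|[w,z]\|_2\leq\delta(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Items (1) and (2) are contained in Propositions \ref{tail} and \ref{sep}. For (3), let $W_0$ be the group generated by the $\beta_j$. It is a countable orthonormal basis of $L^2(B)$. Consider the conditions
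\[
z^*z=1,\qquad\delta(z)=0,\qquad\tau(vz)=0\quad(v\in W_0).
\]
Any finitely many of them are satisfied by $\beta_j$ for large $j$. A solution of all of them would be a unitary in $B$ that is orthogonal to $B$.
\end{proof}

\begin{remark}
By Fact \ref{qf}, saturation holds for conditions of the form $\inf_y\varphi=0$ with $\varphi\geq0$ quantifier-free. The system above contains a single supremum, so the failure occurs at the first possible level.
\end{remark}

\subsection{Tensor products}

\begin{lem}\label{conj}
Any two Rademacher sequences in $\cC$ are conjugate by a unitary of $\cC$.
\end{lem}

\begin{proof}
The first $k$ terms of either sequence have $2^k$ joint spectral projections, each of trace $2^{-k}$. Since $\cC$ is a factor, the two initial segments are unitarily conjugate. Now apply Fact \ref{qf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\widetilde\cC=\cC(M\otimes N)$, which contains $\cC$, and let $\widetilde P=\{s,t\}'\cap\widetilde\cC$. Lemma \ref{gap} is an inequality between positive operators on $\ell^2(\Gamma)$, so it remains true on $\ell^2(\Gamma)\otimes L^2(N)$ (compare \cite[Section 4.3]{GJKP}). The arguments above therefore give
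\[
\widetilde P\subseteq\prod_{n\to\U}\big(L(\Gamma_{T_{k,n}})\otimes N\big)\quad\text{for all }k,
\qquad
\|z-E_{\widetilde P}(z)\|_2\leq\kappa(z)\quad\text{for }z\in\widetilde\cC.
\]
In particular, each $\beta_j$ is central in $\widetilde P$, and $\delta(\beta_j)=0$ in $\widetilde\cC$.

Conversely, suppose that $\delta(z)=0$ in $\widetilde\cC$. Then $z$ lies in $\widetilde P$ and commutes with $P$. By \eqref{comm}, the expectation of $z$ onto $P_k'\cap(M\otimes N)^\U$ lies in $B_k\otimes N^\U$. Lemma \ref{diag}, applied with $r=\dist(z,B\otimes N^\U)$, shows that $z\in B\otimes N^\U$.

By Lemma \ref{conj}, there are unitaries $w_j,w\in\cC$ such that conjugation by $w_j$ changes the sign of $\beta_j$ and fixes the other $\beta_i$, while conjugation by $w$ changes the sign of every $\beta_i$. Consider the conditions
\[
z^*z=1,\qquad\delta(z)=0,\qquad wz=-zw,\qquad w_jz=zw_j\quad(j\geq1).
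\]
Any finitely many of them are satisfied by some $\beta_i$. The unitaries $w_j$ and $w$ commute with $N^\U$. So an element of $B\otimes N^\U$ that commutes with every $w_j$ lies in $N^\U$, and then it commutes with $w$. Hence the system has no solution.
\end{proof}

\section{Second-order arithmetic}

Throughout this section, all variables and parameters in formulas range over the unitaries of $\cC$.

\begin{defn}
A \textbf{Walsh group} is a group of unitaries of $\cC$ generated by a Rademacher sequence.
\end{defn}

A Walsh group is a countably infinite vector space over $\Z/2$, and any basis of it is a Rademacher sequence. Its distinct elements are at distance $\sqrt2$, and its infinite subgroups are again Walsh groups. By Lemma \ref{conj}, every isomorphism between Walsh groups is implemented by a unitary of $\cC$.

We first define Walsh groups using parameters, and then recognize the parameters that do so. After that we can quantify over a countable vector space and all of its automorphisms.

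\subsection{Walsh groups are definable}

The computation in the next proof is the Fourier analysis of the linearity test from \cite{BCHKS}.

\begin{lem}\label{def}
There is a nonnegative formula $d_p(z)$, where $p$ is a tuple of five variables, with the following properties. For every $p$, the function $d_p$ is $1$-Lipschitz. For every Walsh group $W$, there is $p$ such that $d_p(z)=\dist(z,W)$ for all unitaries $z\in\cC$.
\end{lem}

\begin{proof}
For $p=(s,t,w_1,w_2,w_3)$, put
\[
\gamma_p(y)=6\delta(y)+\|(w_1yw_1^*)(w_2yw_2^*)-w_3yw_3^*\|_2,\qquad
d_p(z)=\inf_y\big(\|z-y\|_2+\gamma_p(y)\big).
\]
Then $d_p$ is $1$-Lipschitz. All Walsh groups are conjugate, so it suffices to treat the group $W_0$ generated by the $\beta_j$.

Take $s,t$ as in Section 3. Choose $w_1,w_2,w_3$ conjugating each $\beta_j$ to $\beta_{2j-1}$, $\beta_{2j}$ and $\beta_{2j-1}\beta_{2j}$, respectively. Then $\gamma_p$ vanishes on $W_0$. For a unitary $u=\sum_{v\in W_0}\hat u(v)v$ in $B$,
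\begin{align*}
\|(w_1uw_1^*)(w_2uw_2^*)-w_3uw_3^*\|_2^2
&=2-2\sum_v|\hat u(v)|^2\operatorname{Re}\hat u(v)\\
&\geq2-2\sup_v\operatorname{Re}\hat u(v)=\dist(u,W_0)^2.
\end{align*}
Given a unitary $y\in\cC$, write $E_B(y)=u|E_B(y)|$ with $u\in B$ unitary. Then
\[
\|y-u\|_2^2=2-2\|E_B(y)\|_1\leq2-2\|E_B(y)\|_2^2\leq2\delta(y)^2.
\]
The second summand of $\gamma_p$ is $3$-Lipschitz and $4\sqrt2\leq6$. Combining these estimates gives $\dist(y,W_0)\leq\gamma_p(y)$. It follows that $d_p=\dist(\cdot,W_0)$.
\end{proof}

We say that $p$ \textbf{defines} $W$ if $d_p=\dist(\cdot,W)$.

\subsection{Removing the parameters}

We recognize a Walsh group by the fact that it can be conjugated into every infinite group of the same kind. Since $\cC$ is not saturated, we must also handle parameters that only approximately define a group. This requires a stability lemma. Its first step is the abelian case of the theorem of Gowers and Hatami \cite{GoH}, in the tracial form of \cite{DOT,dlS}; we include the short argument.

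\begin{lem}\label{stab}
Let $V$ be a countably infinite vector space over $\Z/2$ and let $\e>0$. Suppose that $\phi:V\to U(\cC)$ satisfies $\|\phi(v+v')-\phi(v)\phi(v')\|_2\leq\e$ for all $v,v'$, and $|\tau(\phi(v))|\leq\e$ for all $v\neq0$. Then there is a Walsh group each of whose elements is within $14\sqrt\e$ of $\phi(V)$.
\end{lem}

\begin{proof}
We may assume that $\e<1/8$, since otherwise $14\sqrt\e>2$.

\emph{Step 1: there is a homomorphism $\rho:V\to U(\cC)$ with $\|\rho(v)-\phi(v)\|_2\leq7\e$ for all $v$.} By Fact \ref{qf}, it is enough to find $\rho$ on each finite subspace $V_0$. We work with matrices over $\cC$ indexed by the characters $\chi$ of $V_0$. The trace $\Tr$ of such a matrix is the sum of the traces of its diagonal entries.

Let $J$ be the column with entries $|V_0|^{-1}\sum_{v\in V_0}\chi(v)\phi(v)$, and let $\Delta(v)$ be the diagonal matrix with entries $\chi(v)$. Parseval's identity gives $J^*J=1$ and
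\[
\|J\phi(v)-\Delta(v)J\|_2^2=\frac1{|V_0|}\sum_{v'\in V_0}\|\phi(v')\phi(v)-\phi(v'+v)\|_2^2\leq\e^2.
\]
So the projection $e=JJ^*$ has trace $1$ and is within $2\e$ of each $\Delta(v)e\Delta(v)$. Averaging over $v$ shows that $\|e-e_0\|_2\leq2\e$, where $e_0$ is the diagonal part of $e$.

Choose a diffuse abelian algebra of diagonal matrices containing $e_0$. In it, let $q$ be a projection of trace $1$ on which $e_0$ takes its largest values. Since $0\leq e_0\leq1$ and $\Tr(e_0)=1$,
\[
\Tr(qe)=\Tr(qe_0)\geq\Tr(e_0^2)\geq1-4\e^2.
\]
As $\cC$ is a factor, we may write $qJ=K|qJ|$ with $K^*K=1$ and $KK^*=q$. Then $\tau(K^*J)=\tau(|qJ|)\geq\Tr(qe)$, so $\|K-J\|_2\leq3\e$. The projection $q$ commutes with every $\Delta(v)$. Hence $\rho(v)=K^*\Delta(v)K$ is a homomorphism, and
\[
\|\rho(v)-\phi(v)\|_2=\|\Delta(v)K-K\phi(v)\|_2\leq7\e.
\]

\emph{Step 2: correcting the trace.} Let $A$ be the separable abelian von Neumann algebra generated by $\rho(V)$. Choose distinct $v_i\in V$ such that $\rho(v_i)$ converges weakly to some $h\in A$. Then $h$ is a self-adjoint contraction, and
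\[
\tau(h^2)=\lim_i\lim_j\tau(\rho(v_i+v_j))\leq8\e.
\]
The weak closure of $\rho(V)$ is closed under multiplication. It therefore contains the projection $f=\lim_mh^{2m}$, and $\tau(f)\leq8\e<1$. So there are $v_i'\in V$ with $\rho(v_i')(1-f)\to0$ weakly. In particular, $A(1-f)$ is diffuse.

We inductively choose $v_j''\in V$ and a Rademacher sequence $(r_j)$ of $A(1-f)$ with
\[
\|r_j-\rho(v_j'')(1-f)\|_2\leq2^{-j}\sqrt\e.
\]
Suppose that $r_1,\dots,r_{j-1}$ are given. On each of their joint spectral projections, the trace of $\rho(v_i')$ tends to zero. For large $i$, we can make all these traces exactly zero by changing the sign of $\rho(v_i')(1-f)$ on a projection of very small trace. This defines $r_j$, with $v_j''=v_i'$.

Choose a Rademacher sequence $(r_j')$ of $f\cC f$, taking $r_j'=0$ if $f=0$. Then $(r_j+r_j')$ is a Rademacher sequence of $\cC$. Its product over a finite set $I$ of indices is within
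\[
\sqrt\e+2\sqrt{8\e}+7\e\leq14\sqrt\e
\]
of $\phi(\sum_{j\in I}v_j'')$.
\end{proof}

Let $\Gp(p)$ be the maximum of the following five formulas:
\begin{enumerate}
\item[(G1)] $\sup_z\inf_y\max\big(d_p(y),\ \|z-y\|_2\dm d_p(z)\big)$;
\item[(G2)] $\sup_{y,z}\big(d_p(yz)\dm(d_p(y)+d_p(z))\big)$;
\item[(G3)] $\sup_z\big(\|z^2-1\|_2\dm2d_p(z)\big)$;
\item[(G4)] $\sup_z\big(\min(|\tau(z)|,\|z-1\|_2)\dm d_p(z)\big)$;
\item[(G5)] $\inf_{w,y}\max\big(d_p(y),\ 1\dm d_p(w^*yw),\ \sup_z(d_p(wzw^*)\dm d_p(z))\big)$.
\end{enumerate}
If $p$ defines a Walsh group $W$, then $\Gp(p)=0$. This is immediate for (G1)--(G4). For (G5), take $w$ with $wWw^*\subsetneq W$ and take $y\in W\setminus wWw^*$.

\begin{lem}\label{approx}
Suppose that $\Gp(p)<\e\leq1/100$.
\begin{enumerate}
\item There is a Walsh group on which $d_p\leq50\sqrt\e$.
\item Suppose also that $W'$ is a Walsh group with $\dist(z,W')\leq d_p(z)+\e$ for all $z$. Then there is a Walsh group $W$ with $|d_p(z)-\dist(z,W)|\leq3\e$ for all $z$.
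\end{enumerate}
\end{lem}

\begin{proof}
Let $D=\{y:d_p(y)<\e\}$. By (G1), every unitary $z$ is at distance less than $d_p(z)+\e$ from some element of $D$. Since $d_p$ is $1$-Lipschitz,
\begin{equation}\label{D}
|d_p(z)-\dist(z,D)|\leq\e.
\end{equation}

Let $y,z\in D$. By (G2) we have $d_p(yz)<3\e$, so we may choose $y*z\in D$ within $4\e$ of $yz$. By (G3), $\|z-z^*\|_2<3\e$. By (G4) applied to $yz$, either $\|yz-1\|_2<4\e$ or $|\tau(yz)|<4\e$. In the first case $\|y-z\|_2<7\e$. In the second case $\|y-z\|_2^2>2-14\e>1$.

Thus being at distance less than $7\e$ is an equivalence relation on $D$, and inequivalent elements are at distance greater than $1$. Let $G$ be the set of classes. Replacing $y$ and $z$ by equivalent elements moves $y*z$ by at most $22\e$, so $*$ descends to $G$. The elements $(x*y)*z$ and $x*(y*z)$ are within $16\e$ of each other, so $*$ is associative on $G$. Each $y*y$ is within $7\e$ of $1$, so these elements all lie in one class, which is an identity. Hence $G$ is a group of exponent at most two.

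The group $G$ is infinite. To see this, take $w,y$ making the maximum in (G5) less than $\e$. For $z\in D$, the unitary $wzw^*$ is within $3\e$ of an element of $D$, and this induces an injection $G\to G$. If the class of $y$ were in its range, we would have $\|y-wzw^*\|_2<10\e$ for some $z\in D$. Then $d_p(w^*yw)<11\e$, whereas (G5) gives $d_p(w^*yw)>1-\e$.

Choose representatives $\phi:G\to D$. This map is multiplicative up to $11\e$, and (G4) gives $|\tau(\phi(g))|<2\e$ whenever $g$ is not the identity. Apply Lemma \ref{stab} to a countably infinite subgroup of $G$. Since $14\sqrt{11\e}+\e\leq50\sqrt\e$, this proves (1).

For (2), each element of $D$ is within $2\e$ of a unique element of $W'$. By the estimates above, this induces an injective homomorphism $G\to W'$. Its image $W$ is a Walsh group at Hausdorff distance at most $2\e$ from $D$. Now use \eqref{D}.
\end{proof}

Define
\begin{align*}
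\Emb(p,q)&=\min\Big(1,\ \inf_w\sup_z\big(d_q(wzw^*)\dm d_p(z)\big)\Big),\\
\Wal(p)&=\max\Big(\Gp(p),\ \sup_q\big(\Emb(p,q)\dm50\sqrt{\Gp(q)}\big)\Big).
\end{align*}

\begin{prop}\label{recog}
If $p$ defines a Walsh group, then $\Wal(p)=0$. Conversely, if $\Wal(p)<\e\leq1/100$, then there is a Walsh group $W$ with $|d_p(z)-\dist(z,W)|\leq3\e$ for all $z$.
\end{prop}

\begin{proof}
Suppose that $p$ defines $W$, and fix $q$. We must show that $\Emb(p,q)\leq50\sqrt{\Gp(q)}$. This is clear if $\Gp(q)\geq1/100$. Otherwise, let $\Gp(q)<\e\leq1/100$. By Lemmas \ref{approx}(1) and \ref{conj}, there is a unitary $w$ such that $d_q\leq50\sqrt\e$ on $wWw^*$. Then $d_q(wzw^*)\leq d_p(z)+50\sqrt\e$ for all $z$. Let $\e$ decrease to $\Gp(q)$.

For the converse, take $q$ defining $W_0$. Since $\Gp(q)=0$, we have $\Emb(p,q)<\e$. So some conjugate $W'$ of $W_0$ satisfies the hypothesis of Lemma \ref{approx}(2).
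\end{proof}

\subsection{The interpretation}

Let $V$ be a countably infinite vector space over $\Z/2$. Let $\mathfrak V$ be the classical two-sorted structure with sorts $V$ and $\GL(V)$, and with the relations $z_1+z_2=z_3$ and $w(z_1)=z_2$. Equality in both sorts is definable from these relations. The next lemma is a simple case of known results on infinite-dimensional linear groups; see \cite{Tol}.

\begin{lem}\label{GL}
Sentences of second-order arithmetic can be effectively translated into first-order sentences about $\mathfrak V$, preserving truth values.
\end{lem}

\begin{proof}
Every subspace of $V$ is the fixed space of an automorphism. In codimension one, use a transvection. Otherwise, act on a complement without nonzero fixed vectors. So we may quantify over subspaces.

Call a pair $(T,e)\in\GL(V)\times V$ \emph{cyclic} if $V$ is the only subspace that contains $e$ and is invariant under $T^{\pm1}$. Such pairs exist and form a definable set. Proper quotients of $(\Z/2)[X^{\pm1}]$ are finite, so a cyclic pair identifies $V$ with this ring. The automorphisms commuting with $T$ correspond to the units of the ring, and hence are exactly the powers of $T$. Thus the basis
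\[
I=\{T^ke:k\in\Z\}=\{Se:S\in\GL(V),\ ST=TS\}
\]
is definable. The operation $(Se,S'e)\mapsto SS'e$ and the element $Te$ make it a copy of $(\Z,+,1)$. Every subset of $I$ is the intersection of $I$ with a subspace, so we may also quantify over all subsets of $\Z$.

With these quantifiers, the nonnegative integers and divisibility are definable. Multiplication is then definable as in \cite{Rob}, from
\[
m^2+m=\operatorname{lcm}(m,m+1),\qquad2mn=(m+n)^2-m^2-n^2.
\]
Translate $\sigma$ into the sentence saying that $\sigma$ holds in the structure given by some cyclic pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{GL}, it suffices to translate sentences about $\mathfrak V$. Let $h:[0,\infty)\to[0,1]$ be $0$ on $[0,1/2]$, equal to $1$ on $[1,\infty)$, and linear in between. Put
\[
\nu_p(w)=\sup_z|d_p(wzw^*)-d_p(z)|.
\]
To each formula $\psi$ of $\mathfrak V$ we associate a $[0,1]$-valued formula $\psi_p$. The two atomic relations become $h(\|z_1z_2-z_3\|_2)$ and $h(\|wz_1w^*-z_2\|_2)$. Negation becomes subtraction from $1$, and disjunction becomes minimum. For quantifiers over vectors and automorphisms, set
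\[
(\exists z\,\psi)_p=\inf_z\max\big(h(10d_p(z)),\psi_p\big),\qquad
(\exists w\,\psi)_p=\inf_w\max\big(h(10\nu_p(w)),\psi_p\big).
\]

Suppose first that $p$ defines a Walsh group $W$, and identify $V$ with $W$. If $d_p(z)\leq1/10$, let $[z]$ be the element of $W$ nearest to $z$. If $\nu_p(w)\leq1/10$, then $W$ and $wWw^*$ are at Hausdorff distance at most $1/10$, so $[w]:v\mapsto[wvw^*]$ is an automorphism of $W$. By Lemma \ref{conj}, every automorphism arises in this way from some $w$ with $\nu_p(w)=0$.

For such arguments, the norm in each atomic formula is at most $3/10$ if the relation holds between the bracketed objects. Otherwise it is at least $\sqrt2-3/10>1$. Arguments for which the bracket is undefined contribute the value $1$ to the two infima. By induction on $\psi$, it follows that $\psi_p$ is $0$ when $\psi$ holds of the bracketed objects, and is $1$ when it fails.

For a sentence $\psi$, let
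\[
\psi^*=\inf_p\max\big(\Wal(p),\psi_p\big).
\]
If $\psi$ is true, any $p$ defining a Walsh group shows that $\psi^*=0$. Suppose that $\psi$ is false. The value $\psi_p$ depends on $p$ only through the function $d_p$, and this dependence is Lipschitz for the supremum norm, with a constant $L$ depending only on $\psi$. So by Proposition \ref{recog} and Lemma \ref{def}, if $\Wal(p)<\e\leq1/100$ then $\psi_p\geq1-3L\e$. Hence $\psi^*>0$.

For the last assertion, let $\sigma$ be the sentence of second-order arithmetic expressing that every set of integers is constructible. It is true in G\"odel's $L$ and false after adding a Cohen real to $L$. Both models satisfy CH. The group $\Gamma$ is given by the same presentation in each, and the equivalence just proved is a theorem of ZFC. Thus $\sigma^*$ vanishes in $\cC(M)$ in the first model and not in the second, for every choice of ultrafilter.
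\end{proof}

\section{Which central sequence algebras are ultraproducts?}

By Proposition \ref{tail}, our example has the form $\bigcap_kM_k^\U$. The failure of saturation is therefore a different phenomenon from the one found in \cite{IS}. For algebras of this form there is a simple sufficient condition for saturation, in the spirit of \cite{FHRT}.

\begin{prop}
Suppose that $\cC(N)=\bigcap_kN_k^\U$, where $N_1\supseteq N_2\supseteq\cdots$ are subalgebras of $N$ and each inclusion $N_{k+1}\subseteq N_k$ is elementary. Then $\cC(N)$ is countably saturated.
\end{prop}

\begin{proof}
For $f:\N\to\N$ tending to infinity along $\U$, let $N_f=\prod_\U N_{f(n)}\subseteq\cC(N)$. By \L o\'s's theorem, $N_f$ is elementary in $N_1^\U$.

Every sequence $z_i=(z_{i,n})_n$ of elements of $\cC(N)$ lies in some $N_f$. Indeed, let $f(n)$ be the largest $k\leq n$ such that $\|z_{i,n}-E_{N_k}(z_{i,n})\|_2<1/k$ for all $i\leq k$, and let $f(n)=1$ if there is no such $k$.

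By the Tarski--Vaught test, $\cC(N)$ is elementary in $N_1^\U$, and so each $N_f$ is elementary in $\cC(N)$. A countable, approximately finitely satisfiable set of conditions over $\cC(N)$ can now be solved in an ultraproduct $N_f$ containing its parameters.
\end{proof}

In our example the inclusions $L(\Gamma_{S_{k+1}})\subseteq L(\Gamma_{S_k})$ are not elementary. For $n>k+1$, the relative commutant of $G_{x_n}$ has center of dimension $2^k$ in the larger algebra and of dimension $2^{k+1}$ in the smaller one. These growing centers add up to the algebra $B$, and the proof of Theorem \ref{C} rests on $B$. We do not know whether saturation can fail in a milder way.

\begin{question}
Suppose that $\cC(N)$ is a II$_1$ factor that is not countably saturated. Must its theory compute second-order arithmetic?
\end{question}

\begin{thebibliography}{BCHKS}

\bibitem[AG]{AG} H. Ando and I. Goldbring, \emph{Matrix ultraproducts have trivial fundamental group}, arXiv:2611.18328.

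\bibitem[BCHKS]{BCHKS} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi and M. Sudan, \emph{Linearity testing in characteristic two}, IEEE Trans. Inform. Theory \textbf{42} (1996).

\bibitem[BBHU]{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \emph{Model theory for metric structures}, London Math. Soc. Lecture Note Ser. \textbf{350}, 2008.

\bibitem[BCI]{BCI} R. Boutonnet, I. Chifan and A. Ioana, \emph{II$_1$ factors with nonisomorphic ultrapowers}, Duke Math. J. \textbf{166} (2017).

\bibitem[Con]{Con} A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976).

\bibitem[DOT]{DOT} M. De Chiffre, N. Ozawa and A. Thom, \emph{Operator algebraic approach to inverse and stability theorems for amenable groups}, Mathematika \textbf{65} (2019).

\bibitem[dlS]{dlS} M. de la Salle, \emph{Orthogonalization of positive operator valued measures}, C. R. Math. Acad. Sci. Paris \textbf{360} (2022).

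\bibitem[FH]{FH} I. Farah and B. Hart, \emph{Countable saturation of corona algebras}, arXiv:1112.3898.

\bibitem[FHRT]{FHRT} I. Farah, B. Hart, M. R{\o}rdam and A. Tikuisis, \emph{Relative commutants of strongly self-absorbing C$^*$-algebras}, Selecta Math. \textbf{23} (2017).

\bibitem[FHS]{FHS} I. Farah, B. Hart and D. Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. \textbf{201} (2014).

\bibitem[FV]{FV} I. Farah and A. Vignati, \emph{Obstructions to countable saturation in corona algebras}, arXiv:2203.09351.

\bibitem[GeH]{GeH} L. Ge and D. Hadwin, \emph{Ultraproducts of C$^*$-algebras}, Oper. Theory Adv. Appl. \textbf{127}, 2001.

\bibitem[Gol]{Gol} I. Goldbring, \emph{Spectral gap and definability}, in Beyond First Order Model Theory, Volume II, CRC Press, 2023.

\bibitem[GJKP]{GJKP} I. Goldbring, D. Jekel, S. Kunnawalkam Elayavalli and J. Pi, \emph{Uniformly super McDuff II$_1$ factors}, arXiv:2303.02809.

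\bibitem[GoH]{GoH} W. T. Gowers and O. Hatami, \emph{Inverse and stability theorems for approximate representations of finite groups}, Sb. Math. \textbf{208} (2017).

\bibitem[Gre]{Gre} E. R. Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem[IS]{IS} A. Ioana and P. Spaas, \emph{II$_1$ factors with exotic central sequence algebras}, J. Inst. Math. Jussieu \textbf{20} (2021).

\bibitem[Kes]{Kes} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959).

\bibitem[Ma]{Ma} M. Ma, \emph{Embeddings of ultraproducts into group von Neumann algebras}, arXiv:2611.04926.

\bibitem[McD]{McD} D. McDuff, \emph{Central sequences and the hyperfinite factor}, Proc. London Math. Soc. \textbf{21} (1970).

\bibitem[MvN]{MvN} F. J. Murray and J. von Neumann, \emph{On rings of operators IV}, Ann. of Math. \textbf{44} (1943).

\bibitem[Pop]{Pop} S. Popa, \emph{On the classification of inductive limits of II$_1$ factors with spectral gap}, Trans. Amer. Math. Soc. \textbf{364} (2012).

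\bibitem[Rob]{Rob} J. Robinson, \emph{Definability and decision problems in arithmetic}, J. Symbolic Logic \textbf{14} (1949).

\bibitem[Tol]{Tol} V. Tolstykh, \emph{Elementary equivalence of infinite-dimensional classical groups}, Ann. Pure Appl. Logic \textbf{105} (2000).

\end{thebibliography}

\end{document}
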